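\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Proj}{\mathbb{P}(\R^m)}
\newcommand{\QP}{\mathrm{Q}}
\newcommand{\Qop}{\mathcal{Q}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Fscr}{\mathscr{F}}
\newcommand{\Gscr}{\mathscr{G}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
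\numberwithin{equation}{section}

\title[Positivity for mixed cocycles]{A Short Proof of the Positivity Criterion for Mixed Random-Quasiperiodic Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cai, Duarte and Klein proved that an ergodic, non-compact and strongly irreducible random product of quasiperiodic cocycles has a positive maximal Lyapunov exponent. We give a short, elementary proof. A volume estimate replaces the regularization and entropy argument, and a dimension count replaces Zimmer's tameness theorem. We also give a brief proof of their uniform convergence theorem which does not need the maximal exponent to be simple.
\end{abstract}

\maketitle

\section{Introduction and main statements}\label{intro}

A mixed random-quasiperiodic cocycle is obtained by composing quasiperiodic linear cocycles drawn independently from a fixed law. A.~Cai, P.~Duarte and S.~Klein introduced this model in~\cite{CDK1}, and in~\cite{CDK2} they extended to it Furstenberg's positivity criterion~\cite{Fur}. Our goal is to prove their theorem, under the same hypotheses, without quoting any result on random matrices or algebraic groups.

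As in Furstenberg's work, there are two steps. The first one derives an invariant projective measure from the vanishing of the exponent. In~\cite{CDK2} this is done by smoothing the law, proving that the resulting stationary measures are equivalent to the volume, expressing the exponent as an entropy, and passing to the limit. Z.~Liu, D.~Chen and Y.~Zheng~\cite{LCZ}, who allow the law to vary in time, also argue by regularization. Another option, taken in~\cite{BM}, is to quote Ledrappier's invariance principle~\cite{Led}. We use instead the unitary action on $L^2$. This idea goes back to Furstenberg and to A.~Virtser~\cite{Vir}; see also I.~Goldsheid~\cite{Gol} and, for cocycles of locally compact groups, A.~Furman and N.~Monod~\cite{FM}. Here it comes down to computing the volume of a ball, and local compactness plays no role.

The second step uses the invariant measure to conjugate the cocycles into a compact or virtually reducible group. In~\cite{CDK2}, which follows~\cite{FM}, it rests on R.~Zimmer's theorem that $\SL_m(\R)$ acts tamely on the space of \emph{all} probability measures on $\Proj$. That theorem depends in turn on the orbit structure of real algebraic groups~\cite[Chapter~3]{Zim}. Our main observation is that it can be avoided. If one first asks whether the conditional measures charge a proper subspace, and only then conjugates, just two actions have to be understood. One is on measures that charge no proper subspace, where a compactness argument of Furstenberg suffices. The other is on finite sets of subspaces, where it is enough to compare the dimensions of three kernels.

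The alternative between a compact reduction and a finite family of subbundles is well known; see for instance~\cite[Theorem~4.7]{BBP} and~\cite{LCZ}. The theorem of~\cite{CDK2} requires more, since the family has to be made constant by a measurable change of coordinates. The dimension count provides this. It is borrowed from the theory of degenerations of modules (see for instance~\cite{Rie}). Thus the ingredients are classical, and our contribution is the way they are combined. The authors of~\cite{CDK2} return to the model in~\cite{CDK3}; we have not had access to the full text of that preprint and make no comparison with it.

\subsection*{The group of cocycles}
Fix $d\ge1$ and $m\ge2$, and put $G:=\SL_m(\R)$. A quasiperiodic cocycle is a pair $g=(\alpha,A)$ with $\alpha\in\T^d$ and $A\in C^0(\T^d,G)$, acting on $\T^d\times\R^m$ by
$$g(\theta,v):=(\theta+\alpha,\,A(\theta)v).$$
With composition and the uniform topology, these maps form a Polish group $\Gscr$. Throughout, $\nu$ is a compactly supported probability measure on $\Gscr$, and $\Gscr_\nu$ is the smallest closed subgroup containing $\supp(\nu)$. On the torus, ``a.e.'' refers to the Haar measure $d\theta$.

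\subsection*{The base and fiber dynamics}
Let $\omega=\{\omega_n\}_{n\in\Z}$, with $\omega_n=(\alpha_n,A_n)$, have law $\nu^\Z$. Write $\EE$ for the expectation in $\omega$ and $\sigma$ for the shift. The measure $\nu$ is \emph{ergodic} if the map
$$f(\omega,\theta):=(\sigma\omega,\,\theta+\alpha_0)$$
is ergodic for $\nu^\Z\times d\theta$. Let $\Ascr^n(\omega,\theta)$ be the matrix part of $\omega_{n-1}\circ\dots\circ\omega_0$ at $\theta$. The maximal Lyapunov exponent is
\begin{equation}\label{L1}
L_1(\nu):=\lim_{n\to\infty}\frac1n\,\EE\int_{\T^d}\log\norm{\Ascr^n(\omega,\theta)}\,d\theta .
\end{equation}
The limit exists by subadditivity, and $L_1(\nu)\ge0$ because matrices in $G$ have norm at least $1$. If $\nu$ is ergodic, the subadditive ergodic theorem identifies $L_1(\nu)$ with the almost sure limit of $\frac1n\log\norm{\Ascr^n(\omega,\theta)}$.

\subsection*{Irreducibility concepts}
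The following notions are those of~\cite{CDK2}. A subgroup of $G$ is \emph{virtually reducible} if one of its finite index subgroups preserves a subspace $0\ne V\subsetneq\R^m$.

\begin{definition}
We say that $\nu$ \emph{reduces} to a closed subgroup $H\subsetneq G$ if there is a measurable map $M\colon\T^d\to G$ such that, for each $(\alpha,A)\in\Gscr_\nu$,
$$M(\theta+\alpha)^{-1}A(\theta)\,M(\theta)\in H\quad\text{for a.e. }\theta .$$
The measure $\nu$ is \emph{non-compact} if it reduces to no compact subgroup, and \emph{strongly irreducible} if it reduces to no virtually reducible subgroup.
\end{definition}

Let $\Gr_k$ be the Grassmannian of $k$-dimensional subspaces of $\R^m$.

\begin{definition}
An \emph{invariant subbundle} is a measurable map $\theta\mapsto\Lscr_\theta\in\Gr_k$, with $k\ge1$, such that $A(\theta)\Lscr_\theta=\Lscr_{\theta+\alpha}$ for $\nu$-a.e.\ $(\alpha,A)$ and a.e.\ $\theta$. An ergodic measure $\nu$ is \emph{quasi-irreducible} if there is no invariant subbundle whose exponent $\lim_n\frac1n\log\norm{\Ascr^n(\omega,\theta)|_{\Lscr_\theta}}$ is smaller than $L_1(\nu)$.
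\end{definition}

\subsection*{The main statements}
The positivity criterion reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{CDK2}}]\label{positivity}
If $\nu$ is ergodic, non-compact and strongly irreducible, then $L_1(\nu)>0$.
\end{theorem}

After the preliminaries of Section~\ref{prelim}, the whole proof is in Section~\ref{criterion}. The last two sections are complements. In Section~\ref{examples} we note that the first step alone gives positivity for the Schr\"odinger models that motivate~\cite{CDK2}. In Section~\ref{uniform} we prove the next statement, which is \cite[Theorem~1.2]{CDK2} without the hypothesis $L_1(\nu)>L_2(\nu)$.

\begin{theorem}\label{convergence}
If $\nu$ is ergodic and quasi-irreducible, then
$$\frac1n\,\EE\log\norm{\Ascr^n(\omega,\theta)\,p}\longrightarrow L_1(\nu)$$
uniformly over $\theta\in\T^d$ and unit vectors $p\in\R^m$.
\end{theorem}

\section{Actions and stationary measures}\label{prelim}

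The action of $\Gscr$ on $\T^d\times\R^m$ preserves the volume. It induces continuous actions on $\T^d$ and on the compact space $\QP:=\T^d\times\Proj$. We write $\hat p\in\Proj$ for the line through a unit vector $p$. A probability measure $\eta$ on $\T^d$ or on $\QP$ is \emph{stationary} if it equals $\nu\ast\eta:=\int g_\ast\eta\,d\nu(g)$, and \emph{invariant} if $g_\ast\eta=\eta$ for all $g\in\Gscr_\nu$.

\begin{lemma}\label{ergodic}
Let $\nu$ be ergodic. Then the Haar measure is the only stationary measure on $\T^d$. Moreover, if $u$ is a bounded measurable function with $u(\theta+\alpha)=u(\theta)$ for $\nu$-a.e.\ $(\alpha,A)$ and a.e.\ $\theta$, then $u$ is a.e.\ constant.
\end{lemma}

\begin{proof}
For $j\in\Z^d\setminus\{0\}$ let $e_j(\theta):=e^{2\pi i\langle j,\theta\rangle}$ and $c_j:=\int e_j(\alpha)\,d\nu(\alpha,A)$. If $c_j=1$, then $e_j(\alpha)=1$ almost surely, and $e_j(\theta)$ is a non-constant $f$-invariant function. Hence $c_j\ne1$. A stationary measure $\lambda$ satisfies $\int e_j\,d\lambda=c_j\int e_j\,d\lambda$, and likewise $\hat u(j)=c_j\hat u(j)$. So all these Fourier coefficients vanish.
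\end{proof}

We use three textbook facts.

\begin{enumerate}
\item[(F1)] A bounded operator $T$ on a complex Hilbert space satisfies
$$\lim_{n\to\infty}\norm{T^n}^{1/n}\le\sup_{\norm{\psi}=1}|\langle T\psi,\psi\rangle|.$$
Indeed, the left side is the spectral radius, and a spectral value of maximal modulus is an approximate eigenvalue.
\item[(F2)] A probability measure on $\QP$ with torus marginal $d\theta$ can be written as $\eta=\int\delta_\theta\times\eta_\theta\,d\theta$, where $\theta\mapsto\eta_\theta\in\Prob(\Proj)$ is Borel and a.e.\ unique. Spaces of measures carry the weak-$\ast$ topology.
\item[(F3)] A continuous map from a compact metric space onto a metric space has a Borel right inverse~\cite{FeMo}. By exhaustion, the same holds when the domain is $\sigma$-compact.
\end{enumerate}

\section{The positivity criterion}\label{criterion}

The two steps described in the introduction are the following.

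\begin{proposition}\label{step1}
If $L_1(\nu)=0$, then $\QP$ carries an invariant probability measure.
\end{proposition}

\begin{proposition}\label{step2}
If $\nu$ is ergodic and $\QP$ carries an invariant probability measure, then $\nu$ reduces to a compact or to a virtually reducible subgroup.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{positivity}]
The hypotheses and Proposition~\ref{step2} rule out invariant measures on $\QP$. By Proposition~\ref{step1}, the non-negative number $L_1(\nu)$ is not zero.
\end{proof}

\subsection*{From a zero exponent to an invariant measure}

\begin{proof}[Proof of Proposition~\ref{step1}]
Since $\Gscr$ preserves the volume, the Markov operator $\Qop\psi:=\int\psi\circ g\,d\nu(g)$ has norm at most $1$ on $L^2(\T^d\times\R^m)$. Normalize the volume so that the unit ball $B\subset\R^m$ has volume $1$, and let $\varphi$ be the indicator function of $\T^d\times B$. For $b\in G$, the set $B\cap b^{-1}B$ contains the ball of radius $1/\norm{b}$. Together with Jensen's inequality, this gives
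$$\norm{\Qop^n}\ge\langle\Qop^n\varphi,\varphi\rangle\ge\EE\int\norm{\Ascr^n}^{-m}d\theta\ge\exp\Big(-m\,\EE\int\log\norm{\Ascr^n}\,d\theta\Big).$$
As $L_1(\nu)=0$, it follows from~\eqref{L1} that $\norm{\Qop^n}^{1/n}\to1$. By (F1) and the inequality $|\langle\Qop\psi,\psi\rangle|\le\langle\Qop|\psi|,|\psi|\rangle$, there are unit vectors $\psi_n\ge0$ with
$$\int\norm{\psi_n\circ g-\psi_n}_2^2\,d\nu(g)=2-2\langle\Qop\psi_n,\psi_n\rangle\longrightarrow0 .$$

Let $\eta_n\in\Prob(\QP)$ be the image of $\psi_n^2\,d\theta\,dv$ under the equivariant map $(\theta,v)\mapsto(\theta,\R v)$. Along a subsequence, $\eta_n$ converges to some $\eta\in\Prob(\QP)$, and $\norm{\psi_n\circ g-\psi_n}_2\to0$ for $\nu$-a.e.\ $g$. For such $g$, the total variation of $(g^{-1})_\ast\eta_n-\eta_n$ is at most
$$\norm{\psi_n^2\circ g-\psi_n^2}_1\le2\norm{\psi_n\circ g-\psi_n}_2\longrightarrow0,$$
so $g$ preserves $\eta$. The stabilizer of $\eta$ in $\Gscr$ is therefore a closed subgroup of full $\nu$-measure, and it contains $\Gscr_\nu$.
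\end{proof}

\subsection*{From an invariant measure to a reduction}

Consider a continuous action of $G$ on a separable metric space $Y$ with the property that
\begin{equation}\tag{$\ast$}\label{star}
\text{points with the same orbit closure lie on the same orbit.}
\end{equation}
A Borel map $\theta\mapsto y_\theta\in Y$, defined a.e., is \emph{equivariant} if for each $(\alpha,A)\in\Gscr_\nu$ we have $y_{\theta+\alpha}=A(\theta)\,y_\theta$ for a.e.\ $\theta$. The first lemma is the usual cocycle reduction argument~\cite{Zim}.

\begin{lemma}\label{reduction}
Let $\nu$ be ergodic, let $Y$ satisfy~\eqref{star}, and let $\theta\mapsto y_\theta\in Y$ be equivariant. Then there are $y\in Y$ and a Borel map $M\colon\T^d\to G$ such that, for each $(\alpha,A)\in\Gscr_\nu$ and a.e.\ $\theta$, the matrix $M(\theta+\alpha)^{-1}A(\theta)M(\theta)$ fixes $y$.
\end{lemma}

\begin{proof}
For each $U$ in a countable base of $Y$, the set $\{\theta\colon y_\theta\in GU\}$ has measure $0$ or $1$, by Lemma~\ref{ergodic}. So, outside a null set, the orbits $Gy_\theta$ all meet the same basic open sets. They have the same closure, and by~\eqref{star} they are all one orbit $Gy$. Applying (F3) to $b\mapsto by$, we can write $y_\theta=M(\theta)y$ a.e., with $M$ Borel. Equivariance is now the desired conclusion.
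\end{proof}

We verify~\eqref{star} for two spaces. Given $\zeta\in\Prob(\Proj)$ and a subspace $V$, let $\zeta(V)$ be the mass of the set of lines in $V$. The first space is the set $\Dscr$ of measures $\zeta$ with $\zeta(V)=0$ for all $V\subsetneq\R^m$. The argument for it is Furstenberg's.

\begin{lemma}\label{diffuse}
The action of $G$ on $\Dscr$ satisfies~\eqref{star} and has compact stabilizers.
\end{lemma}

\begin{proof}
Both claims follow if we show that a sequence $b_n\in G$ is bounded whenever $(b_n)_\ast\xi\to\zeta$ with $\xi,\zeta\in\Dscr$. If it is not, a subsequence of $b_n/\norm{b_n}$ converges to a singular matrix $a\ne0$. Since $\xi(\ker a)=0$, along this subsequence $b_n\hat p\to a\hat p$ for $\xi$-a.e.\ $\hat p$. Then $\zeta=a_\ast\xi$ gives mass $1$ to the range of $a$, a contradiction.
\end{proof}

The second space is the set $\Fscr_k$ of non-empty finite subsets of $\Gr_k$, where $1\le k<m$, with the Hausdorff metric. We write $\Pi_V$ for the orthogonal projection onto $V$.

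\begin{lemma}\label{finite}
The action of $G$ on $\Fscr_k$ satisfies~\eqref{star}. Its stabilizers are proper, closed and virtually reducible subgroups.
\end{lemma}

\begin{proof}
The stabilizer of $F\in\Fscr_k$ is closed, and the matrices preserving every member of $F$ form a subgroup of finite index in it. It is proper because $G$ is transitive on the infinite set $\Gr_k$.

We turn to~\eqref{star}. For tuples $\mathbf V,\mathbf W\in(\Gr_k)^\ell$, let $E(\mathbf V,\mathbf W)$ be the space of $m\times m$ matrices $a$ with $aV_i\subset W_i$ for all $i$, and let $h(\mathbf V,\mathbf W)$ be its dimension. This space is the kernel of the linear map
$$a\longmapsto\big((I-\Pi_{W_i})\,a\,\Pi_{V_i}\big)_{i=1}^\ell ,$$
which depends continuously on $(\mathbf V,\mathbf W)$. Hence $h$ is upper semicontinuous. Also, $h(b\mathbf V,b'\mathbf W)=h(\mathbf V,\mathbf W)$ for all $b,b'\in G$.

Suppose that $F$ and $F'=\{W_1,\dots,W_\ell\}$ have the same orbit closure, and choose $b_n\in G$ with $b_nF'\to F$. Along a subsequence, $b_n\mathbf W$ converges to a tuple $\mathbf V$ whose set of entries is $F$. Letting first one argument of $h$ and then the other pass to the limit, we get
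$$h(\mathbf W,\mathbf W)\le h(\mathbf V,\mathbf W)\le h(\mathbf V,\mathbf V).$$
The first term depends only on the set $F'$, and the last one only on the set $F$. Since the roles of $F$ and $F'$ can be exchanged, all three terms are equal.

Thus the spaces $E(\mathbf V,b_n\mathbf W)$ have the same dimension as $E(\mathbf V,\mathbf V)$. Each of their limit points is contained in $E(\mathbf V,\mathbf V)$, so they converge to it. As $I\in E(\mathbf V,\mathbf V)$, for large $n$ there is $a\in E(\mathbf V,b_n\mathbf W)$ with $\det a>0$. After rescaling, $a\in G$ and $aF=b_nF'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step2}]
Let $\eta$ be invariant. Its torus marginal is $d\theta$ by Lemma~\ref{ergodic}, and the uniqueness in (F2) makes $\theta\mapsto\eta_\theta$ equivariant.

The function $(\zeta,V)\mapsto\zeta(V)=\inf_n\int\norm{\Pi_Vp}^n\,d\zeta(\hat p)$ is upper semicontinuous. So for every non-empty compact set $C\subset\Gr_k$, the function
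\begin{equation}\label{max}
\theta\longmapsto\max_{V\in C}\eta_\theta(V)
\end{equation}
is well defined and Borel. For $C=\Gr_k$ it is a.e.\ equal to a constant $r_k$, by equivariance and Lemma~\ref{ergodic}.

If $r_{m-1}=0$, then $\eta_\theta\in\Dscr$ a.e. By Lemmas~\ref{reduction} and~\ref{diffuse}, $\nu$ reduces to a compact subgroup.

Otherwise let $k\in\{1,\dots,m-1\}$ be the least index with $r_k>0$, and put
$$F_\theta:=\{V\in\Gr_k\colon\eta_\theta(V)\ge r_k\}.$$
For a.e.\ $\theta$, distinct members of $F_\theta$ meet in a subspace of mass zero, so $1\le\#F_\theta\le1/r_k$. The map $\theta\mapsto F_\theta\in\Fscr_k$ is equivariant. It is also Borel: the sets $\{F\colon F\cap C\ne\emptyset\}$ with $C$ compact generate the Borel $\sigma$-algebra of $\Fscr_k$, and $F_\theta$ meets $C$ exactly when~\eqref{max} is at least $r_k$. By Lemmas~\ref{reduction} and~\ref{finite}, $\nu$ reduces to a virtually reducible subgroup.
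\end{proof}

This completes the proof of Theorem~\ref{positivity}.

\section{Schr\"odinger cocycles}\label{examples}

Let $v\in C^0(\T^d,\R)$, let $\mu\in\Prob(\T^d)$, and let $\rho\in\Prob(\R)$ have compact support. Given i.i.d.\ pairs $(\alpha_n,w_n)$ with law $\mu\times\rho$, consider the Schr\"odinger operator with potential $v(\theta+\alpha_0+\dots+\alpha_{n-1})+w_n$. Its transfer matrices at energy $E$ are driven by the law $\nu_E$ of
$$g_{\alpha,w}:=\big(\alpha,\,S(v(\cdot)+w-E)\big),\qquad S(t):=\begin{bmatrix}t&-1\\1&0\end{bmatrix}.$$
The next statement contains the positivity assertions of \cite[Propositions~1.1--1.3]{CDK2}, with no analyticity or transversality assumption on $v$.

\begin{proposition}
We have $L_1(\nu_E)>0$ for all $E\in\R$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\supp(\rho)$ contains two points $w\ne w'$;
\item[(b)] $v$ is not constant, and there are $\alpha,\beta\in\supp(\mu)$ such that the translation by $\beta-\alpha$ is ergodic.
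\end{enumerate}
\end{proposition}

\begin{proof}
As in~\cite{CDK2}, we use the two shears
\begin{equation}\label{shears}
S(t)S(s)^{-1}=\begin{bmatrix}1&t-s\\0&1\end{bmatrix},\qquad
S(s)^{-1}S(t)=\begin{bmatrix}1&0\\s-t&1\end{bmatrix}.
\end{equation}
For $s\ne t$ they have no common invariant probability measure on $\mathbb P(\R^2)$, since each preserves only the Dirac mass at its own fixed line. Suppose that $L_1(\nu_E)=0$, and let $\eta$ be given by Proposition~\ref{step1}.

In case (a), take $\alpha\in\supp(\mu)$. The cocycles $g_{\alpha,w}\circ g_{\alpha,w'}^{-1}$ and $g_{\alpha,w'}^{-1}\circ g_{\alpha,w}$ have frequency $0$, and their matrix parts are the constant matrices~\eqref{shears} with $t-s=w-w'$. Both matrices then preserve the projective marginal of $\eta$, which is impossible.

In case (b), take $w\in\supp(\rho)$. The closed group $\Gscr_{\nu_E}$ contains $g_{\beta,w}\circ g_{\alpha,w}^{-1}=(\beta-\alpha,I)$, and hence $(\gamma,I)$ for all $\gamma\in\T^d$. So $\eta$ is a product $d\theta\times\zeta$. Invariance under $g_{\alpha,w}$ shows that $S(v(\theta)+w-E)$ preserves $\zeta$ for a.e.\ $\theta$. Since $v$ is continuous and not constant, $\zeta$ is preserved by some $S(s)$ and $S(t)$ with $s\ne t$, which is again impossible.
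\end{proof}

\section{Uniform convergence}\label{uniform}

In~\cite{CDK2}, uniform convergence is obtained from a dichotomy for almost invariant sequences of functions and from the avalanche principle. It also follows directly from the averaging method of H.~Furstenberg and Y.~Kifer~\cite{FK,Kif}, for which we claim no novelty. E.~H.~Y.~Tall~\cite{Tal} uses stationary measures for the same purpose in a Markov version of the model.

Consider the continuous function on $\QP$ given by
$$\Psi(\theta,\hat p):=\int\log\norm{A(\theta)p}\,d\nu(\alpha,A).$$

\begin{proposition}\label{formula}
If $\nu$ is ergodic and quasi-irreducible, then $\int\Psi\,d\eta=L_1(\nu)$ for every stationary measure $\eta$ on $\QP$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{convergence}]
For $x=(\theta,\hat p)$ let $\eta_{n,x}:=\frac1n\sum_{j=0}^{n-1}\nu^{\ast j}\ast\delta_x$. By the cocycle identity and independence,
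$$\frac1n\,\EE\log\norm{\Ascr^n(\omega,\theta)p}=\int\Psi\,d\eta_{n,x}.$$
The total variation of $\nu\ast\eta_{n,x}-\eta_{n,x}$ is at most $2/n$. So for any points $x_n\in\QP$, every limit point of $\eta_{n,x_n}$ is stationary. By compactness and Proposition~\ref{formula}, $\int\Psi\,d\eta_{n,x_n}\to L_1(\nu)$. Since the points $x_n$ are arbitrary, the convergence is uniform.
\end{proof}

Proposition~\ref{formula} is a consequence of Kifer's non-random filtration~\cite{Kif}. We prove it directly.

\begin{proof}[Proof of Proposition~\ref{formula}]
The map $(\omega,x)\mapsto(\sigma\omega,\omega_0x)$ preserves $\nu^\N\times\eta$. By Birkhoff's theorem, the limit
$$\chi(\omega,x):=\lim_{n\to\infty}\frac1n\log\norm{\Ascr^n(\omega,\theta)p},\qquad x=(\theta,\hat p),$$
exists almost everywhere, is bounded and invariant, and has integral $\int\Psi\,d\eta$. The torus marginal of $\eta$ is $d\theta$ by Lemma~\ref{ergodic}, so $\chi\le L_1(\nu)$ almost everywhere. We must show that equality holds.

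First, $\chi$ does not depend on $\omega$, a fact due to S.~Kakutani~\cite{Kak}. Indeed, let $\bar\chi(x):=\EE\,\chi(\omega,x)$. By invariance, the conditional expectation of $\chi$ given $x,\omega_0,\dots,\omega_{n-1}$ is $\bar\chi(\omega_{n-1}\cdots\omega_0x)$. These functions converge to $\chi$ in $L^2$, and by stationarity they all have the norm of $\bar\chi$. So $\chi$ has the same norm as its orthogonal projection $\bar\chi$, and $\chi=\bar\chi$. In particular $\bar\chi(gx)=\bar\chi(x)$ for $(\nu\times\eta)$-a.e.\ $(g,x)$.

Suppose that $\eta\{\bar\chi\le t\}>0$ for some $t<L_1(\nu)$. By the last identity, the normalized restriction of $\eta$ to this set is stationary. Replacing $\eta$ with it, we may assume that $\chi\le t$ almost everywhere. The torus marginal is still $d\theta$.

Let $\Lscr_\theta$ be the smallest subspace with $\eta_\theta(\Lscr_\theta)=1$. It is the range of the matrix $\int pp^{T}d\eta_\theta(\hat p)$, so it depends measurably on $\theta$. For $\nu$-a.e.\ $(\alpha,A)$ and a.e.\ $\theta$, stationarity gives $\eta_\theta\big(A(\theta)^{-1}\Lscr_{\theta+\alpha}\big)=1$, and hence
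$$A(\theta)\Lscr_\theta\subset\Lscr_{\theta+\alpha}.$$
The dimensions of the two sides have the same integral in $\theta$, so equality holds a.e. By Lemma~\ref{ergodic}, $\dim\Lscr_\theta$ is a.e.\ constant. After a change on a null set, $\Lscr$ is therefore an invariant subbundle.

For a.e.\ $(\omega,\theta)$, the lines $\hat p$ in $\Lscr_\theta$ with $\chi(\omega,\theta,\hat p)\le t$ have full $\eta_\theta$-mass, so they span $\Lscr_\theta$. The exponent of $\Lscr$ is then at most $t$, which contradicts quasi-irreducibility.
\end{proof}

\end{document}
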